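\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\into}{\hookrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Superperverse intersection cohomology:\\ stratification independence by a union of skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Deligne sheaf of a pseudomanifold is built from a stratification, but Friedman proved that it depends on that stratification only through its singular locus, even when superperversities and codimension one strata are present. Earlier proofs compare two stratifications by first constructing a filtration coarser than both. We give a simpler proof that uses instead the unions of their corresponding skeleta. These unions can be wild, but Poincar\'e duality for Euclidean space is enough to show that Deligne's construction, applied to them, returns the Deligne sheaf of each stratification. The proof needs no intrinsic stratification and no axiomatic characterization of the Deligne sheaf.
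\end{abstract}

\tableofcontents

\section{Introduction}\label{S: intro}

Goresky and MacPherson \cite{GM} proved that the intersection cohomology of a pseudomanifold does not depend on the stratification used to define it. Their theorem assumes that the perversity has $\bar p(2)=0$ and that no stratum has codimension one. Both assumptions exclude cases of interest. \emph{Superperversities}, for which $\bar p(2)>0$, occur in the superduality theorem of Cappell and Shaneson \cite{CS}, and a boundary gives a stratum of codimension one. Friedman \cite{F1} showed that invariance fails when either assumption is dropped, and that it is restored by fixing the singular locus. Our purpose is to give a simpler proof of this last result.

\begin{theorem}[Friedman; Theorem \ref{T: main} below]
Let $\mf X$ and $\mf X'$ be topological stratifications, with the same singular locus $\Sigma$, of an $n$-dimensional topological pseudomanifold $X$ with possibly empty pseudoboundary. For every local system $\mc G$ on $X-\Sigma$ and every traditional perversity or superperversity $\bar p$, the Deligne sheaves $\mc P_{\mf X}$ and $\mc P_{\mf X'}$ are isomorphic in $D^b(X)$. In particular, $I^{\bar p}_{\mf X}H^*(X;\mc G)\cong I^{\bar p}_{\mf X'}H^*(X;\mc G)$.
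\end{theorem}

Here the singular locus is the skeleton $X^{n-1}$, and allowing a pseudoboundary means allowing $X^{n-1}\neq X^{n-2}$.

The difficulty in such theorems is that two topological stratifications need not have a stratification as a common refinement. For instance, take $X=\R^3$ and $\Sigma=\R^2$, and let the two $1$-skeleta be the horizontal axis of $\R^2$ and the graph of a continuous function whose zero set is a Cantor set.

The earlier proofs known to us therefore pass to a common \emph{coarsening}. The proof in \cite{F1}, modeled on \cite{GM} and on Borel's account \cite[\S V.4]{Bo}, moves through several systems of axioms and then builds a coarse filtration by an induction on sheaf-theoretic conditions. An alternative ending in \cite{F1} quotes the invariance theorem of Habegger and Saper \cite{HS}. King \cite{Ki} used as the coarsening the intrinsic stratification of a CS set, and Chataur, Saralegi-Aranguren, and Tanr\'e \cite{CST} obtained in this way a singular chain counterpart of the theorem. The shortest arguments we know are the two in Friedman's note \cite{F2}, which are written for traditional perversities and constant coefficients. They take as given the intrinsic stratification, the equivalence of different axioms for the Deligne sheaf, and general theorems on constructibility. The second of them is extended in \cite{F3}, in a more general torsion-sensitive setting over a principal ideal domain, to superperversities and twisted coefficients. That extension constructs intrinsic stratifications relative to a coefficient system and a subspace.

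We replace all of this by the filtration
\[
W^j=X^j\cup X'^j .
\]
It need not be a stratification, but Deligne's recursion makes sense for any filtration by closed sets, and we check directly that $\mc P_{\mf X}$ satisfies the recursion for this one. By symmetry, so does $\mc P_{\mf X'}$. The check requires one estimate, on local cohomology along the intersection of a stratum of $\mf X$ with a stratum of $\mf X'$. However wild this intersection may be, it lies in two manifolds, and the estimate comes from applying Poincar\'e duality once in each.

Several ingredients are borrowed. The way the growth condition on $\bar p$ is used to compare a stratification with a refinement goes back to Beilinson, Bernstein, and Deligne \cite[Proposition 2.1.14]{BBD}, and it is also the basis of the second proof in \cite{F2}. The local product description in Lemma \ref{L: product} is standard, and a version of it appears in that same proof. For subanalytic subsets, estimates like ours are part of the theory of perverse sheaves \cite[\S 10.2]{KS}. What we add is the observation that the pieces of the refinement need not be manifolds, or tame in any sense, so that a usable common refinement always exists.

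Section \ref{S: def} contains the definitions and states every outside result that we use. Section \ref{S: local} proves the estimate, and Section \ref{S: main} deduces the theorem. In Section \ref{S: sigma} we locate the step that needs a fixed singular locus, and we recover the theorem of Goresky and MacPherson from the same argument.

\section{Definitions}\label{S: def}

\subsection{Conventions on sheaves}

As in \cite{F1}, the ground ring $R$ is commutative and Noetherian, with finite cohomological dimension. All spaces are locally compact and Hausdorff. We work in the bounded below derived category of sheaves of $R$-modules, of which $D^b$ is a full subcategory. We write $\mc A\in D^{\geq r}$ if the cohomology sheaves $\mc H^i(\mc A)$ vanish for $i<r$, and we define $D^{\leq r}$ similarly. These conditions are local. The map from a space $Z$ to a point is denoted $a_Z$.

The functor $f^!$ is the right adjoint of $Rf_!$. We need it only for composites of locally closed inclusions and projections $\pi:\R^m\times C\to C$. We use the following textbook facts, none of which involves a stratification.

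\begin{description}
\item[(S1)] We have $(gf)^!\cong f^!g^!$. If $f$ is the inclusion of a locally closed subset, then $f^!$ and $Rf_*$ preserve $D^{\geq r}$. If the subset is open, then $f^!=f^*$. See \cite[Propositions 3.1.8 and 3.1.12]{KS}.

\item[(S2)] If $j$ is the inclusion of a closed subset and $i$ is the inclusion of its complement, then $j^!Ri_*=0$, and for each $\mc A$ there is a distinguished triangle
$j_*j^!\mc A\to \mc A\to Ri_*i^*\mc A\xrightarrow{+1}$. See \cite[\S 1.4]{BBD}.

\item[(S3)] For $\pi:\R^m\times C\to C$ we have $\pi^!\cong\pi^*[m]$. This is Poincar\'e duality for the oriented manifold $\R^m$ \cite[Proposition 3.3.2]{KS}. By base change for $\pi^!$ \cite[Proposition 3.1.9]{KS}, it follows that $\pi^*Ri_*\cong R(\mathrm{id}\times i)_*\pi^*$ for every open inclusion $i:C'\into C$.

\item[(S4)] Every local system on $\R^m\times C$ is the pullback under $\pi$ of a sheaf on $C$ \cite[Proposition 2.7.8]{KS}.
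\end{description}

For a locally closed subset $Z$ of $X$, we write $j_Z:Z\into X$ for the inclusion. By (S1), the restriction of $j_Z^!\mc A$ to an open subset $Z'$ of $Z$ is $j_{Z'}^!\mc A$.

\subsection{Stratified spaces}

We use the terminology of \cite{F1}. Let $cL$ denote the open cone on a compact space $L$, with vertex $v$, and put $c\emptyset=\{v\}$.

\begin{definition}
A \emph{filtration} $\mf X$ of $X$ is a chain of closed sets
\[
X=X^n\supseteq X^{n-1}\supseteq\cdots\supseteq X^0\supseteq X^{-1}=\emptyset,
\]
called \emph{skeleta}. Its \emph{singular locus} is $\Sigma=X^{n-1}$. We put $U_k=X-X^{n-k}$ and $S_{n-k}=U_{k+1}-U_k$, so that $U_1=S_n=X-\Sigma$ and $U_{n+1}=X$.
\end{definition}

\begin{definition}
A filtration of a paracompact Hausdorff space is an \emph{$n$-dimensional topological stratification} if each point of each $S_{n-k}$ has an open \emph{distinguished neighborhood} $N\cong\R^{n-k}\times cL$ in which $N\cap X^{n-k+j+1}$ corresponds to $\R^{n-k}\times cL^j$ for $-1\leq j\leq k-1$. Here the \emph{link} $L$ is empty if $k=0$, and otherwise it is a compact space with a $(k-1)$-dimensional topological stratification. A space that has such a stratification with $X-\Sigma$ dense is an \emph{$n$-dimensional topological pseudomanifold with (possibly empty) pseudoboundary}.
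\end{definition}

In particular, the \emph{stratum} $S_{n-k}$ is empty or an $(n-k)$-manifold, it meets $N$ in $\R^{n-k}\times\{v\}$, and every $U_h$ meets $N$ in the product of $\R^{n-k}$ with an open subset of $cL$.

\subsection{The Deligne sheaf}

A \emph{perversity} is a function $\bar p:\Z^{\geq1}\to\Z$ that increases by $0$ or $1$ at each step. It is \emph{traditional} if $\bar p(1)=\bar p(2)=0$, and it is a \emph{superperversity} if $\bar p(2)>0$. We fix a perversity of either kind. Then
\begin{equation}\label{E: growth}
0\leq\bar p(l)\leq\bar p(k)\leq\bar p(l)+k-l\qquad\text{for }1\leq l\leq k.
\end{equation}

Let $\mf X$ be any filtration, with inclusions $i_k:U_k\into U_{k+1}$, and let $\mc G$ be a local system on $U_1$. Define
\[
\mc P_1=\mc G,\qquad \mc P_{k+1}=\tau_{\leq\bar p(k)}Ri_{k*}\mc P_k\quad(1\leq k\leq n).
\]
The \emph{Deligne sheaf} is $\mc P=\mc P_{\mf X}=\mc P_{n+1}\in D^b(X)$, and its hypercohomology is the \emph{intersection cohomology} $I^{\bar p}_{\mf X}H^*(X;\mc G)$. The following familiar properties come straight from the recursion.

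\begin{lemma}\label{L: basic}
We have $\mc P|_{U_1}\cong\mc G$, and for $1\leq k\leq n$,
\[
\mc P|_{U_{k+1}}\in D^{\leq\bar p(k)},\qquad j_{S_{n-k}}^!\mc P\in D^{\geq\bar p(k)+2}.
\]
\end{lemma}

\begin{proof}
Since $\bar p$ is nonnegative and nondecreasing, $\mc P_k\in D^{\leq\bar p(k)}$, and so $\mc P_{k+1}|_{U_k}\cong\mc P_k$. Hence $\mc P|_{U_k}\cong\mc P_k$ for all $k$, which gives the first two claims. Now let $j:S_{n-k}\into U_{k+1}$ and $\mc K=Ri_{k*}\mc P_k$. Apply $j^!$ to the triangle $\mc P_{k+1}\to\mc K\to\tau_{>\bar p(k)}\mc K\xrightarrow{+1}$. As $j^!\mc K=0$ by (S2), we get $j^!\mc P_{k+1}\cong j^!(\tau_{>\bar p(k)}\mc K)[-1]$, which lies in $D^{\geq\bar p(k)+2}$ by (S1).
\end{proof}

\section{Wild subsets obey the same bound as strata}\label{S: local}

In this section $\mf X$ is a topological stratification and $\mc P=\mc P_{\mf X}$. We show that the last bound of Lemma \ref{L: basic} also holds along subsets of dimension at most $n-k$ in the larger singular strata.

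\begin{proposition}\label{P: wild}
Let $1\leq l\leq k\leq n$. Suppose that $Z$ is a locally closed subset of $S_{n-l}$ and is homeomorphic to a locally closed subset of an $(n-k)$-manifold. Then $j_Z^!\mc P\in D^{\geq\bar p(k)+2}$.
\end{proposition}

Nothing is assumed about how $Z$ sits in its stratum. This is the phenomenon familiar from Alexander duality, and here it rests on the fact that $a_Z^!$ depends only on the space $Z$. The next two lemmas deal with the two embeddings of $Z$.

\begin{lemma}\label{L: dim}
Suppose that $Z$ is homeomorphic to a locally closed subset of $\R^d$. If $E\in D^{\geq r}$ is a complex of $R$-modules, then $a_Z^!E\in D^{\geq r-d}$.
\end{lemma}

\begin{proof}
If $e:Z\into\R^d$ is the embedding, then $a_Z^!E\cong e^!a_{\R^d}^!E\cong e^!a_{\R^d}^*E[d]$ by (S1) and (S3), and $e^!$ preserves $D^{\geq r-d}$.
\end{proof}

\begin{lemma}\label{L: product}
Let $N=\R^{n-l}\times cL$ be a distinguished neighborhood of a point of $S_{n-l}$, where $l\geq1$, and let $B=N\cap S_{n-l}$. Then $j_B^!\mc P\cong a_B^!E$ for a complex of $R$-modules $E\in D^{\geq\bar p(l)+2+n-l}$.
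\end{lemma}

\begin{proof}
Write $N\cap U_h=\R^{n-l}\times C_h$ with $C_h$ open in $cL$, and let $\pi$ denote the projections to the second factor. By (S4), $\mc G|_{N\cap U_1}$ is pulled back from $C_1$. The functor $\pi^*$ commutes with truncation because it is exact, and with the pushforwards in Deligne's recursion by (S3). By induction, each $\mc P_h|_{N\cap U_h}$ is pulled back from $C_h$. Since $\pi^!$ is a shift of $\pi^*$, we may write $\mc P|_N\cong\pi^!\mc F$ for a complex $\mc F$ on $cL$.

The restriction of $\pi$ to $B=\R^{n-l}\times\{v\}$ is $a_B$ followed by the inclusion $f:\{v\}\into cL$. So (S1) gives $j_B^!\mc P\cong a_B^!E$ with $E=f^!\mc F$. Finally, $B$ is open in $S_{n-l}$, so $a_B^*E[n-l]\cong j_B^!\mc P$ lies in $D^{\geq\bar p(l)+2}$ by Lemma \ref{L: basic}. Taking a stalk gives the bound on $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: wild}]
The claim is local on $Z$. We may therefore assume that $Z$ lies in a set $B$ as in Lemma \ref{L: product} and is homeomorphic to a locally closed subset of $\R^{n-k}$. With $b:Z\into B$ the inclusion,
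\[
j_Z^!\mc P\cong b^!j_B^!\mc P\cong b^!a_B^!E\cong a_Z^!E.
\]
By Lemma \ref{L: dim}, this complex lies in $D^{\geq r}$ for
\[
r=(\bar p(l)+2+n-l)-(n-k)=\bar p(l)+k-l+2,
\]
and $r\geq\bar p(k)+2$ by \eqref{E: growth}.
\end{proof}

\section{The main theorem}\label{S: main}

\begin{theorem}\label{T: main}
Let $\mf X$ and $\mf X'$ be topological stratifications, with the same singular locus $\Sigma$, of an $n$-dimensional topological pseudomanifold $X$ with possibly empty pseudoboundary. For every local system $\mc G$ on $X-\Sigma$ and every traditional perversity or superperversity $\bar p$, the Deligne sheaves $\mc P_{\mf X}$ and $\mc P_{\mf X'}$ are isomorphic in $D^b(X)$. In particular, $I^{\bar p}_{\mf X}H^*(X;\mc G)\cong I^{\bar p}_{\mf X'}H^*(X;\mc G)$.
\end{theorem}

\begin{proof}
Mark the sets belonging to $\mf X'$ with a prime, and let $\mf W$ be the filtration with skeleta $W^j=X^j\cup X'^j$. Its singular locus is $\Sigma$, so $\mc P_{\mf W}$ is defined. By symmetry, it suffices to show that $\mc P=\mc P_{\mf X}$ is isomorphic to $\mc P_{\mf W}$.

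Let $V_k=X-W^{n-k}=U_k\cap U'_k$, with inclusions $w_k:V_k\into V_{k+1}$. Since $\mc P|_{V_1}\cong\mc G$ and $V_{n+1}=X$, we need only show that $\mc P$ satisfies the recursion defining $\mc P_{\mf W}$:
\begin{equation}\label{E: recursion}
\mc P|_{V_{k+1}}\cong\tau_{\leq\bar p(k)}Rw_{k*}(\mc P|_{V_k})\qquad(1\leq k\leq n).
\end{equation}

Fix $k$ and put $Z=V_{k+1}-V_k$. Then $Z\subseteq U_{k+1}$ and $Z\subseteq S_{n-k}\cup S'_{n-k}$. By the first inclusion, $Z$ is the union of the locally closed sets $Z_l=Z\cap S_{n-l}$ for $0\leq l\leq k$. By the second, $Z_l\subseteq S'_{n-k}$ for $l<k$, while $Z_k\subseteq S_{n-k}$. Thus every $Z_l$ is locally closed in an $(n-k)$-manifold. Moreover $Z_0$ is empty, because $S'_{n-k}\subseteq\Sigma$. Proposition \ref{P: wild} now gives
\begin{equation}\label{E: pieces}
j_{Z_l}^!\mc P\in D^{\geq\bar p(k)+2}\qquad(0\leq l\leq k).
\end{equation}
For $1\leq l\leq k$, the set $Z_l$ is closed in $Z\cap U_{l+1}$ with complement $Z\cap U_l$. Writing $j$ and $i$ for these two inclusions, we obtain from (S1) and (S2) a triangle
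\[
j_*\,j_{Z_l}^!\mc P\to j_{Z\cap U_{l+1}}^!\mc P\to Ri_*\,j_{Z\cap U_l}^!\mc P\xrightarrow{+1}.
\]
Induction on $l$, from $Z\cap U_1=Z_0$ to $Z\cap U_{k+1}=Z$, shows that $j_Z^!\mc P\in D^{\geq\bar p(k)+2}$.

Now apply (S2) to the closed subset $Z$ of $V_{k+1}$. By the bound just proved, the map $\mc P|_{V_{k+1}}\to Rw_{k*}(\mc P|_{V_k})$ is an isomorphism on cohomology sheaves in degrees $\leq\bar p(k)$. It therefore becomes an isomorphism after applying $\tau_{\leq\bar p(k)}$. This truncation does not change $\mc P|_{V_{k+1}}$, by Lemma \ref{L: basic} and the inclusion $V_{k+1}\subseteq U_{k+1}$. This proves \eqref{E: recursion}, and hence $\mc P_{\mf X}\cong\mc P_{\mf W}\cong\mc P_{\mf X'}$. The last assertion follows by taking hypercohomology.
\end{proof}

\begin{remark}
The isomorphism can be made canonical. Since $\mc P_{k+1}\in D^{\leq\bar p(k)}$, adjunction gives $\End(\mc P_{k+1})\cong\Hom(\mc P_{k+1},Ri_{k*}\mc P_k)\cong\End(\mc P_k)$. So restriction $\End(\mc P_{\mf X})\to\End(\mc G)$ is bijective, and exactly one isomorphism $\mc P_{\mf X}\to\mc P_{\mf X'}$ restricts to the identity of $\mc G$.
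\end{remark}

\begin{remark}
We did not use the density of $X-\Sigma$, any finiteness of the stalks of $\mc G$, or the existence of distinguished neighborhoods inside the links. The proof thus applies unchanged to CS sets, whose links are only required to be compact filtered spaces.
\end{remark}

\section{Where the singular locus enters}\label{S: sigma}

The equality of the singular loci gave the two recursions a common starting point, and it made $Z_0$ empty. It had no other use. Estimating the contribution of $Z_0$ shows when the singular locus may be moved.

\begin{corollary}\label{C: move}
Let $\mf X$ and $\mf X'$ be $n$-dimensional topological stratifications of $X$ with singular loci $\Sigma$ and $\Sigma'$. Let $\mc G$ and $\mc G'$ be local systems on $X-\Sigma$ and $X-\Sigma'$ that are isomorphic over $X-(\Sigma\cup\Sigma')$. Suppose that $S_{n-k}\cup S'_{n-k}\subseteq\Sigma\cap\Sigma'$ whenever $1\leq k\leq n$ and $\bar p(k)\geq k-1$. Then the Deligne sheaves of $(\mf X,\mc G)$ and $(\mf X',\mc G')$ are isomorphic.
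\end{corollary}

\begin{proof}
Keep the notation of the preceding proof. The two sheaves are isomorphic over $V_1=X-(\Sigma\cup\Sigma')$, so by symmetry it again suffices to prove \eqref{E: recursion}. Only the case $l=0$ of \eqref{E: pieces} needs a new argument. If $Z_0\subseteq S'_{n-k}-\Sigma$ is nonempty, then $\bar p(k)\leq k-2$ by hypothesis. On an open set $B\cong\R^n$ in $X-\Sigma$, we have $\mc P|_B\cong a_B^*G\cong a_B^!G[-n]$ for a module $G$. So, after replacing $Z_0$ by a small neighborhood of any of its points, $j_{Z_0}^!\mc P\cong a_{Z_0}^!G[-n]$. By Lemma \ref{L: dim} with $d=n-k$, this complex lies in $D^{\geq k}\subseteq D^{\geq\bar p(k)+2}$.
\end{proof}

A traditional perversity has $\bar p(k)\leq k-2$ for all $k\geq2$. For such a perversity, the hypothesis on strata holds automatically when neither stratification has a codimension one stratum, and Corollary \ref{C: move} becomes the invariance theorem of Goresky and MacPherson \cite{GM}.

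The hypothesis cannot simply be dropped, as an example from \cite{F1} shows. Suppose that $n\geq2$ and $\bar p(n)\geq n-1$, and take constant nonzero coefficients on the sphere $S^n$. With the trivial stratification the Deligne sheaf is the constant sheaf. If one point is made a stratum, the Deligne sheaf acquires nonzero stalk cohomology in degree $n-1$ at that point.

\end{document}
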